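\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bw}{\bar{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Exponential energy growth for the unforced Navier-Stokes equation on periodically moving surfaces and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
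We prove that the Navier-Stokes equation on a periodically moving closed surface need not be dissipative. For every viscosity we construct a smooth time-periodic family of strictly convex surfaces in $\R^3$, of constant area, on which an open set of solutions gains kinetic energy exponentially fast. No tangential force is needed, and bounded forces do not destroy the effect. We also show that the a priori bound for time-periodic solutions fails along a compact family of such motions. The proof rests on a stable steady Euler flow whose angular momentum is increased by viscosity, and on estimates that are uniform in the amplitude of the flow. Finally, we obtain exponential growth for the three dimensional equation in a periodically moving annular pipe with impermeable walls and the Navier slip condition.

\tableofcontents

\section{Introduction}
In this paper, we study the long time behaviour of a viscous incompressible fluid on closed surfaces $\Gamma_t\subset\R^3$ whose motion is prescribed and periodic in time. The equation is
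\begin{equation}\label{ns}
\begin{cases}
P\dot u-2\nu P\dv_\Gamma E_\Gamma(u)+\nabla_\Gamma p=f & \text{on }\Gamma_t,\\
\dv_\Gamma u=0 & \text{on }\Gamma_t,\\
u\cdot\mathbf n=V_\Gamma & \text{on }\Gamma_t.
\end{cases}
\end{equation}
Here $u$ is the $\R^3$-valued velocity, $\dot u$ its material derivative, $p$ the pressure and $\nu>0$ the viscosity. Further, $P$ is the tangential projection, $E_\Gamma(u)=\frac12P(\nabla u+\nabla u^T)P$ is the rate of strain, $V_\Gamma$ is the normal velocity of the surface, and $f$ is a tangential force. This system models the lateral flow in a fluid membrane whose shape is driven by its surroundings. Its derivation and applications are reviewed in \cite{ORZ}.

A moving surface or wall does work on the fluid. The question is whether viscosity keeps the energy bounded when the motion is periodic. Such a bound is the first step towards an attractor, and it underlies the usual construction of time-periodic solutions for large data.

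For bounded Euclidean domains with the no-slip condition, the cut-off of Hopf \cite{Ho} gives the bound when the flux through each boundary component vanishes. Periodic solutions on moving domains were constructed by Miyakawa and Teramoto \cite{MT} and by Eiter, Kyed and Shibata \cite{EKS} under smallness assumptions. Kanno, Okabe and Ushikoshi \cite{KOU} treated a class of large data with nonzero fluxes. Steady and periodic flows with arbitrary fluxes are among the open problems discussed by Yudovich \cite{Y}; the steady planar case was solved by Korobkov, Pileckas and Russo \cite{KPR}.

Hopf's argument needs a wall to which the fluid sticks, so it applies neither on a closed surface nor under a slip condition. In these settings the long time behaviour is understood when the geometry is at rest. Unforced solutions then converge to Killing fields, see \cite{PSW,SW} for surfaces and \cite{KLLNT} for the Navier condition. On moving surfaces, Olshanskii, Reusken and Zhiliakov \cite{ORZ} proved that \eqref{ns} is well posed on every finite time interval, without smallness assumptions. The energy estimate there comes from Gronwall's lemma and allows exponential growth. As far as we know, it has not been decided whether such growth can occur for a periodic motion.

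We show that it does occur, with $f=0$, for a smooth motion by strictly convex surfaces. We prove the same for a three dimensional moving domain with the Navier condition. This is a viscous counterpart of exponential Fermi acceleration in billiards, for which we refer to \cite{GRT}. Exponentially growing plane waves on unbounded linear flows are classical \cite{CC}, but in our examples the fluid occupies a compact set. Our results do not decide the no-slip problem with large fluxes.

There are two difficulties. Firstly, on each frozen surface viscosity can only decrease the energy, and on surfaces of revolution the angular momentum about the axis is conserved. Any gain must therefore come from the interplay of different shapes. Secondly, the Reynolds number of a growing solution tends to infinity. The nonlinear term is then much larger than the effect we wish to detect, so it has to cancel exactly in every estimate.

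Our approach is as follows. We pull the equation back to a fixed sphere by area-preserving maps and work with the resulting time-dependent inner products, as is done for moving domains in \cite{IW,MT,CPZ}. We start with a rigid rotation on an elongated surface of revolution. We deform this surface quickly into a rounded double cone, which leaves the vorticity almost unchanged, and then break the rotational symmetry slightly. The new metric is chosen so that the same vorticity is still a steady Euler flow, and so that the viscous torque on it is \emph{positive}. An energy-Casimir functional in the sense of Arnold \cite{A} keeps the solution near this steady flow, uniformly in the amplitude. We then restore the first surface and wait until the flow has relaxed to a faster rigid rotation.

Steady flows that keep their vorticity distribution under deformation were studied in \cite{WV}. The use of additional Casimirs to handle indefinite directions goes back at least to \cite{WG}, and Arnold's functionals were applied to viscous vortices in \cite{GS}.

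Section 2 contains the vorticity formulation, and Section 3 the main results. The moving surface is constructed in Section 4. In Section 5 we estimate the solution over one period, and in Section 6 we iterate this estimate. Section 7 treats the three dimensional problem.

\vskip 0.3cm
We use the following conventions.

(i) Positive constants are denoted by $c$ and $C$, and may differ at each occurrence. They may depend on $\nu$.

(ii) Except in Section 7, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the pairing and the norm of $L^2(S)$, where $S$ is the unit sphere. The norm of $H^s(S)$ is $\|\cdot\|_s$, and $L^2_0$ is the space of $L^2$ functions with mean zero.

\section{Preliminaries}
On $S$ we use the longitude $\theta$ and the height $m=x_3\in[-1,1]$, so that the area form is $\mu=d\theta\wedge dm$. A function is called \emph{zonal} if it does not depend on $\theta$. A smooth zonal function on $S$ is a smooth function of $m\in[-1,1]$.

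By a \emph{motion} we mean a smooth map $X:\R\times S\to\R^3$ such that each $X_t$ is an embedding and the induced metric $g_t=dX_t\cdot dX_t$ has area form $\mu$. We put $\Gamma_t=X_t(S)$.

For functions $\psi,\phi$ and a one-form $\gamma$, define
\[
\iota_{\nabla^\perp\psi}\,\mu=d\psi,\qquad \{\psi,\phi\}=d\phi(\nabla^\perp\psi),\qquad d\gamma=(\curl\gamma)\mu .
\]
These operations do not involve the metric. We have $\nabla^\perp m=\partial_\theta$, and integration by parts gives
\begin{equation}\label{cancel}
\ip{\{\psi,w\}}{\Phi'(w)}=\ip{\{\psi,w\}}{\psi}=0,\qquad \ip{\{\psi,w\}}{m}=\ip{w}{\partial_\theta\psi}.
\end{equation}

Let $g$ be a metric with area form $\mu$ and Gauss curvature $K$. We write $N_g=(-\Delta_g)^{-1}$ on $L^2_0$, extended by zero on constants, and
\[
\cA_g\omega=\Delta_g\omega-2\dv_g(K\nabla N_g\omega).
\]
For $\omega\in L^2_0$, the field $v=\nabla^\perp N_g\omega$ is the unique divergence-free field with $\curl(gv)=\omega$. The Weitzenb\"ock formula gives $\curl\dv_g(L_vg)=\cA_g\omega$, where $L$ is the Lie derivative. Hence
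\begin{equation}\label{form}
\ip{\cA_g\omega}{\phi}=-\frac12\int_S\big(L_vg,\,L_{\nabla^\perp\phi}\,g\big)_g\,\mu .
\end{equation}
We omit the index $g$ when the metric is clear.

We now transform \eqref{ns}, regarding $u$ as a function on $S$. The last two equations say that $u=\partial_tX+dX(v)$ with a divergence-free field $v$ on $S$. For the one-form $u^\flat=u\cdot dX$ we have
\[
(\partial_t+L_v)u^\flat=\dot u\cdot dX+\tfrac12d|u|^2,
\]
and $2E_\Gamma(u)$ pulls back to $(\partial_t+L_v)g$. Therefore the first equation of \eqref{ns} reads
\[
(\partial_t+L_v)u^\flat+d\big(p-\tfrac12|u|^2\big)=\nu\dv_g(\partial_tg+L_vg)+f\cdot dX .
\]
Set $\zeta=\curl u^\flat$ and $\beta=\curl(\partial_tX\cdot dX)$, so that $v=\nabla^\perp N(\zeta-\beta)$. Since closed one-forms on $S$ are exact, \eqref{ns} is equivalent to
\begin{equation}\label{vort}
\partial_t\zeta+\{N(\zeta-\beta),\zeta\}=\nu\cA\zeta+h,\qquad
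h=\curl\big(\nu\dv_g\partial_tg+f\cdot dX\big)-\nu\cA\beta .
\end{equation}
Note that $\beta$ and $h$ do not depend on the solution. We will also use
\begin{equation}\label{angmom}
\ip{\zeta}{m}=\int_Su\cdot\partial_\theta X\,\mu .
\end{equation}
On a surface of revolution this is the angular momentum about the axis.

A \emph{profile} is a function $D\in C^\infty([-1,1])$ with
\[
D(\pm1)=0,\qquad D'(\pm1)=\mp2,\qquad D''<0\ \text{ on }[-1,1].
\]
Profiles form a convex set. The functions $D/(1-m^2)$ and $(1-D'^2/4)/D$ are smooth and positive on $[-1,1]$. Thus
\[
X_D=\Big(\sqrt D\cos\theta,\ \sqrt D\sin\theta,\ \int_0^m\sqrt{(1-D'^2/4)/D}\,\Big)
\]
is a smooth embedding of $S$, depending smoothly on $D$. Its metric is $g_D=D^{-1}dm^2+D\,d\theta^2$, which has area form $\mu$ and curvature $-D''/2>0$.

To embed metrics without symmetry we use the local solution of Weyl's problem, due to Nirenberg \cite{N}, in the following form.
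\begin{proposition}\label{weyl}
Let $X_*:S\to\R^3$ be a smooth embedding whose metric $g_*$ has positive curvature. There are a $C^\infty$ neighbourhood $\mathcal V$ of $g_*$ and a smooth map $\mathcal E:\mathcal V\to C^\infty(S,\R^3)$ such that $\mathcal E(g)$ is an isometric embedding of $g$ and $\mathcal E(g_*)=X_*$.
\end{proposition}
The smooth local right inverse $\mathcal E$ of $X\mapsto dX\cdot dX$ is given by the Nash-Moser theorem, see \cite[Part III, Sections 1.1 and 2.1]{Ha}. By the rigidity of ovaloids, $\mathcal E(g_*)=X_*$ holds after composition with a fixed isometry of $\R^3$.

\section{Statement of the main results}
We call a force $f$ \emph{bounded} if $\operatorname{ess\,sup}_{t>0}\|f(t)\|_{L^2}<\infty$.

\begin{definition}\label{sol}
Let $f$ be bounded and $\zeta_0\in L^2_0$. A solution of \eqref{ns} with initial vorticity $\zeta_0$ is a field $u=\partial_tX+dX(\nabla^\perp N(\zeta-\beta))$, where
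\[
\zeta\in C([0,\infty),L^2_0)\cap L^2_{loc}([0,\infty),H^1),\qquad \partial_t\zeta\in L^2_{loc}([0,\infty),H^{-1}),
\]
$\zeta(0)=\zeta_0$, and \eqref{vort} holds.
\end{definition}
Such a solution exists and is unique, see Proposition \ref{wp} in the Appendix. Our first result is the following.

\begin{theorem}\label{main1}
Let $\nu>0$. There exist $T,\gamma>0$ and a $T$-periodic motion by surfaces of positive Gauss curvature with the following property. For every bounded force, in particular for $f=0$, there are $c>0$ and a nonempty open set $\mathcal U\subset L^2_0\setminus\{0\}$ such that every solution of \eqref{ns} with $\zeta_0\in\mathcal U$ satisfies
\[
\|u(t)\|_{L^2(\Gamma_t)}\ge c\,e^{\gamma t}\|\zeta_0\|\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Thus \eqref{ns} has no bounded absorbing set in general. The next result shows that time-periodic solutions do not obey the a priori bound needed in the Leray-Schauder method.

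\begin{theorem}\label{main2}
Let $\nu>0$ and $f=0$. There is a smooth family $\{X^s\}_{s\in[0,1]}$ of motions by surfaces of positive Gauss curvature, with a common period $T$, such that for every $M>0$ one of these motions carries a $T$-periodic solution with $\|u(0)\|_{L^2(\Gamma_0)}\ge M$.
\end{theorem}

The proof of these two theorems has three steps. Section \ref{sec4} provides the motion and the sign of the viscous torque. Section \ref{sec5} shows that the period map preserves a cone of vorticities and computes its effect on the angular momentum. Section \ref{sec6} concludes by iteration and by a fixed point argument.

Next, let $\cO_t\subset\R^2\times(\R/2\pi\mathbb Z)$ be smooth bounded domains transported by a smooth divergence-free field $V$. With $E(u)=\frac12(\nabla u+\nabla u^T)$ and a friction coefficient $\alpha\ge0$, consider
\begin{equation}\label{ns3}
\begin{cases}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\quad \dv u=0 &\text{in }\cO_t,\\
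(u-V)\cdot\mathbf n=0,\quad \big[2\nu E(u)\mathbf n+\alpha(u-V)\big]_{\tan}=0&\text{on }\partial\cO_t .
\end{cases}
\end{equation}

\begin{theorem}\label{main3}
Let $\nu>0$. There exist $T,\alpha_0,c>0$ and $T$-periodic $\cO_t$ and $V$ with the following property. For every $\alpha\in[0,\alpha_0]$ and every bounded force there is a nonempty open set of nonzero initial data in the energy space for which every Leray-Hopf solution of \eqref{ns3} satisfies
\[
\|u(jT)\|_{L^2}\ge c\,(5/4)^j\,\|u(0)\|_{L^2},\qquad j=0,1,2,\dots
\]
\end{theorem}
The definition of these solutions and the proof are given in Section \ref{sec7}.

\begin{remark}
The form of the viscous stress matters in Theorem \ref{main1}. If the viscous term is replaced by the Hodge Laplacian, then $\cA$ becomes $\Delta_g$ in \eqref{vort}. Multiplication by $\zeta$ then gives an absorbing ball for every periodic motion.
\end{remark}

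\section{Construction of the moving surface}\label{sec4}
\subsection{Choice of two profiles}
For two profiles $D_0,D_1$ and $y\in C_c^\infty(-1,1)$, put
\begin{equation}\label{Q}
n=\frac{D_1}{D_0},\qquad Q(y)=\int_{-1}^1\Big(\frac{y^2}{D_0D_1}+n\,y'^2-2n'yy'\Big)dm .
\end{equation}
In the next lemma, (i) will give stability and (ii) will give a positive torque.

\begin{lemma}\label{profiles}
There exist profiles $D_0,D_1$, with $D_0''$ not constant, such that
\begin{itemize}
\item[(i)] $|D_0''|D_1^2\le\vartheta D_0$ on $[-1,1]$ for some $\vartheta\in(0,1)$;
\item[(ii)] $Q(y)<0$ for some $y\in C_c^\infty(-1,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $x=1-|m|$ and $D_*=\frac43x$. Consider first
\[
Q_*(y)=\int_{-1}^1\Big(\frac{y^2}{D_*}+D_*y'^2-2D_*'yy'\Big)dm .
\]
For $y=\sqrt x$ the integrand equals $\frac34+\frac13-\frac43=-\frac14$. The form $Q_*$ is continuous for the norm $\big(\int (y^2/x+xy'^2)\,dm\big)^{1/2}$. By cut-off and mollification, $\sqrt x$ is a limit of functions in $C_c^\infty(-1,1)$ for this norm. We fix $y\in C_c^\infty(-1,1)$ with $Q_*(y)<0$.

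For small $\delta>0$, let
\[
U(m)=\log\frac{(1+\delta)^2-m^2}{(1+\delta)^2-1},\qquad \ell=\log\Big(1+\frac x\delta\Big),\qquad \Lambda=\log\Big(1+\frac1\delta\Big).
\]
The function $U$ is even and vanishes at $\pm1$, and $-U''=(x+\delta)^{-2}+(2+\delta-x)^{-2}$. Concavity gives $\ell\ge\Lambda x$, so
\[
U=\ell+\log\Big(1-\frac x{2+\delta}\Big)\ge\ell-x\ge(1-\Lambda^{-1})\ell .
\]
Put $s=x/(x+\delta)$. Then $\ell=-\log(1-s)\ge2s^2$, as follows by integrating $(1-s)^{-1}\ge4s$. Hence $x^2|U''|\le s^2+x\le(\frac12+\Lambda^{-1})\ell$, and
\begin{equation}\label{strict}
\sup_{|m|<1}\frac{|U''|D_*^2}{U}\le\frac{16}9\cdot\frac{\frac12+\Lambda^{-1}}{1-\Lambda^{-1}}<1
\end{equation}
for small $\delta$. Moreover, $U/\Lambda\to1$ in $C^1$ on the support of $y$ as $\delta\to0$. If $Q$ is computed with $(U,D_*)$ in place of $(D_0,D_1)$, it follows that $\Lambda Q(y)\to Q_*(y)<0$. We fix $\delta$ so that \eqref{strict} holds and $Q(y)<0$. Both properties persist when $U$ is multiplied by a positive constant, so they hold for the profile $D_0=2U/|U'(1)|$.

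It remains to replace $D_*$ by a profile. Choose smooth positive even functions $\rho_j$ on $[-1,1]$ with integral $4$, converging weakly to the measure with mass $\frac83$ at $0$ and mass $\frac23$ at each of $\pm1$. The solutions of $-D''=\rho_j$, $D(\pm1)=0$, are profiles. They converge uniformly to $D_*$, and their derivatives are bounded by $2$ and converge almost everywhere. Thus the values $Q(y)$ converge. Since $D\le2x$ and $D_0\ge cx$, the quotients $D^2/D_0$ converge uniformly as well. We take for $D_1$ a profile with large $j$.
\end{proof}

From now on $D_0$ and $D_1$ are fixed. We set
\[
\bw=-D_0'(m),\qquad \Omega=\frac{D_0}{D_1},\qquad J=\ip{\bw}{m}=\int_SD_0\,\mu>0,
\]
and we let $\bar\psi$ be the zonal function of mean zero with $\bar\psi'=\Omega$. The functions $\bw'$ and $\Omega$ are smooth and strictly positive on $[-1,1]$. For the metric $g_{D_0}$, the function $\bw$ is the vorticity of the Killing field $\partial_\theta$. Hence
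\begin{equation}\label{home}
N\bw=m,\qquad \cA\bw=0\qquad\text{for }g=g_{D_0}.
\end{equation}

\subsection{A steady flow with positive viscous torque}
For $y\in C_c^\infty(-1,1)$ and small $\varepsilon$, define
\begin{equation}\label{geps}
g^\varepsilon=\frac{dm^2}{G}+G(d\theta+\lambda\,dm)^2,\qquad
G=\frac{D_0+\varepsilon y\cos\theta}{\Omega},\qquad
\lambda=\frac{\varepsilon y'\sin\theta}{D_0+\varepsilon y\cos\theta}.
\end{equation}
This metric has area form $\mu$. It coincides with $g_{D_1}$ near the poles, and everywhere if $\varepsilon=0$.

\begin{lemma}\label{torque}
For all small $\varepsilon$ we have $N_{g^\varepsilon}\bw=\bar\psi$, and
\[
\mathcal T(\varepsilon):=\ip{\cA_{g^\varepsilon}\bw}{m}=-\pi\varepsilon^2Q(y)+O(\varepsilon^3).
\]
\end{lemma}
\begin{proof}
For $v=\nabla^\perp\bar\psi=\Omega\partial_\theta$ we find
\[
g^\varepsilon v=\Omega G(d\theta+\lambda\,dm)=D_0\,d\theta+\varepsilon\,d(y\sin\theta).
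\]
Its curl is $\bw$, which proves the first claim.

In the orthonormal coframe $e^1=G^{-1/2}dm$, $e^2=G^{1/2}(d\theta+\lambda\,dm)$ we have
\begin{align*}
L_{\partial_\theta}g^\varepsilon&=\frac{G_\theta}G\,(e^2\otimes e^2-e^1\otimes e^1)+G\lambda_\theta\,(e^1\otimes e^2+e^2\otimes e^1),\\
L_vg^\varepsilon&=\Omega L_{\partial_\theta}g^\varepsilon+\Omega'G\,(e^1\otimes e^2+e^2\otimes e^1).
\end{align*}
By \eqref{form},
\[
\mathcal T(\varepsilon)=-\int_S\Big(\Omega\frac{G_\theta^2}{G^2}+\Omega G^2\lambda_\theta^2+\Omega'G^2\lambda_\theta\Big)\mu .
\]
We integrate first in $\theta$. Up to $O(\varepsilon^3)$, the first two terms give $\pi\varepsilon^2y^2/(D_0D_1)$ and $\pi\varepsilon^2ny'^2$. Since $\lambda_\theta$ has mean zero in $\theta$, the third term gives
\[
\Omega'\int_0^{2\pi}(G^2-D_1^2)\lambda_\theta\,d\theta=2\pi\varepsilon^2\,\Omega'n^2yy'+O(\varepsilon^3).
\]
As $\Omega'n^2=-n'$, the lemma follows.
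\end{proof}

In particular, $\{N_{g^\varepsilon}\bw,\bw\}=0$, so $\bw$ is a steady Euler flow for each $g^\varepsilon$. We next prove the coercivity behind its stability.

We call $\Phi\in C^\infty(\R)$ \emph{admissible} if $\Phi''$ and $\Phi'''$ are bounded. Since $\bw'>0$ on $[-1,1]$, every smooth zonal function $e$ can be written as $\Phi'(\bw)$ with $\Phi$ admissible. If $e'>0$ on $[-1,1]$, we can arrange that $\inf\Phi''>0$. We choose such uniformly convex $\Phi_0,\Phi_1$ with
\[
\Phi_0'(\bw)=m,\qquad \Phi_1'(\bw)=\bar\psi,
\]
and define
\[
B_i(\eta)=\int_S\big[\Phi_i(\bw+\eta)-\Phi_i(\bw)-\Phi_i'(\bw)\eta\big]\mu,\qquad i=0,1 .
\]
Then $c\|\eta\|^2\le B_i(\eta)\le C\|\eta\|^2$.

\begin{lemma}\label{coercive}
There exist $\delta_0>0$ and smooth zonal functions $e_1,\dots,e_d$ such that, for all small $\varepsilon$ and all $\eta\in L^2_0$ with $\|\eta\|\le\delta_0$,
\[
c\|\eta\|^2\le B_1(\eta)-\frac12\ip{\eta}{N_{g^\varepsilon}\eta}+C\sum_{i=1}^d\ip{\eta}{e_i}^2 .
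\]
\end{lemma}
\begin{proof}
Since $N_{g^\varepsilon}-N_{g^0}=O(\varepsilon)$ as an operator on $L^2$, it suffices to treat $\varepsilon=0$. Let
\[
q=\Phi_1''(\bw)=\frac{\bar\psi'}{\bw'}=\frac{D_0}{D_1|D_0''|}.
\]
This function is smooth and positive, and $D_1\le\vartheta q$ by Lemma \ref{profiles}(i).

Suppose that $\eta$ has mean zero in $\theta$ for almost every $m$. Then so has $\phi=N\eta$, and
\[
\ip\eta\phi=\int_S|\nabla\phi|_g^2\,\mu\ge\int_S\frac{\phi_\theta^2}{D_1}\,\mu\ge\int_S\frac{\phi^2}{D_1}\,\mu .
\]
The Cauchy-Schwarz inequality now yields $\ip\eta{N\eta}\le\int D_1\eta^2\mu\le\vartheta\int q\eta^2\mu$.

On zonal functions $N$ is compact and self-adjoint. Let $e_1,\dots,e_d$ be an orthonormal basis of its zonal eigenfunctions with eigenvalues larger than $\vartheta\min q$. Both $N$ and multiplication by $q$ commute with averaging in $\theta$. Hence, for a large constant $C_0$,
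\begin{equation}\label{quad}
\mathcal Q(\eta):=\ip\eta{N\eta}-C_0\sum_{i=1}^d\ip\eta{e_i}^2\le\vartheta\int_Sq\eta^2\mu\qquad\text{for all }\eta\in L^2 .
\end{equation}

Now split $\eta=\eta_1+\eta_2$ with $\eta_1=\eta\,1_{\{|\eta|\le\rho\}}$. By Taylor's formula and uniform convexity,
\[
B_1(\eta)\ge\frac12\int_S(q-C\rho)\eta_1^2\,\mu+c\|\eta_2\|^2 .
\]
Since $N$ maps $L^2$ into $L^\infty$ and $\|\eta_2\|_{L^1}\le\|\eta\|^2/\rho$, we also have $\mathcal Q(\eta)\le\mathcal Q(\eta_1)+C\|\eta\|^3/\rho$. We apply \eqref{quad} to $\eta_1$, and choose first $\rho$ and then $\delta_0$ small. This gives $B_1(\eta)-\frac12\mathcal Q(\eta)\ge c\|\eta\|^2$.
\end{proof}

\subsection{The periodic motion}\label{motion}
Fix $y\in C_c^\infty(-1,1)$. Let $\mathcal E$ be the map of Proposition \ref{weyl} for $X_*=X_{D_1}$. Choose $\varepsilon_0>0$ so small that, for $0\le\varepsilon\le\varepsilon_0$, the metric $g^\varepsilon$ has positive curvature, belongs to $\mathcal V$, and satisfies Lemma \ref{coercive}.

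Let $\chi,\varrho:[0,1]\to[0,1]$ be smooth, with $\chi=0$ near $0$, $\chi=1$ near $1$, and $0\ne\varrho\in C_c^\infty(0,1)$. Write $D_s=(1-s)D_0+sD_1$. For $0<\tau<1$ and $R\ge1$, set $T=3\tau+R$ and
\begin{equation}\label{X}
X_t=\begin{cases}
X_{D_{\chi(t/\tau)}},&0\le t\le\tau,\\
\mathcal E\big(g^{\varepsilon_0\varrho(t/\tau-1)}\big),&\tau\le t\le2\tau,\\
X_{D_{\chi(3-t/\tau)}},&2\tau\le t\le3\tau,\\
X_{D_0},&3\tau\le t\le T .
\end{cases}
\end{equation}
This map is independent of $t$ near each junction. It therefore extends to a smooth $T$-periodic motion by surfaces of positive curvature. Finally, put
\begin{equation}\label{kappa}
\kappa=\frac\nu J\int_0^1\mathcal T(\varepsilon_0\varrho(s))\,ds .
\end{equation}
If $Q(y)\neq0$ and $\varepsilon_0$ is small enough, Lemma \ref{torque} shows that $\kappa$ has the sign of $-Q(y)$.

\section{Estimates on one period}\label{sec5}
For $\zeta\in L^2_0$, define the amplitude $a(\zeta)=\ip\zeta m/J$, and let
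\[
\mathcal C=\big\{\zeta\in L^2_0:\ a(\zeta)\ge A_0,\ \ \|\zeta-a(\zeta)\bw\|\le\tau\,a(\zeta)\big\}.
\]
The aim of this section is the following result.

\begin{proposition}\label{period}
There exist $R\ge1$ and $C_1,\tau_0>0$ with the following property. For every $\tau\le\tau_0$ and every bounded force there is $A_0>0$, depending on the force only through its bound, such that every solution on the motion \eqref{X} with $\zeta(0)\in\mathcal C$ satisfies
\[
\Big|\frac{a(\zeta(T))}{a(\zeta(0))}-1-\kappa\tau\Big|\le C_1\tau^2,\qquad
\|\zeta(T)-a(\zeta(T))\bw\|\le\tau\,a(\zeta(T)).
\]
\end{proposition}

The proof occupies the three subsections below. Put $A=a(\zeta(0))$ and
\[
w=\zeta/A,\qquad \eta=w-\bw,\qquad b=\beta/A,\qquad k=h/A .
\]
Then $\|\eta(0)\|\le\tau$, $\ip{w(0)}m=J$, and
\begin{equation}\label{w}
\partial_tw+A\{N(w-b),w\}=\nu\cA w+k .
\end{equation}
Given $\tau$ and $f$, we take $A_0$ so large that
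\begin{equation}\label{small}
\|b\|+\|\partial_tb\|+\|k\|_{-1}\le\tau^2\qquad\text{for a.e. }t .
\end{equation}
The metrics $g_t$ range over a compact family which does not depend on $\tau$ or $R$. In this section, the constants $c,C$ and those in $O(\cdot)$ are independent of $\tau$, $R$ and $A$. We will use the following estimate of the viscous term in every stage.

\begin{lemma}\label{visc}
Let $\Phi$ be admissible and $Z=\Phi'(w)-\Phi'(\bw)$. Then
\begin{equation}\label{v1}
|\ip Z{\nu\cA w+k}|\le C\big(\|\eta\|_1^2+\|\eta\|+\|k\|_{-1}^2\big).
\end{equation}
If $\inf\Phi''>0$, then also
\begin{equation}\label{v2}
\ip Z{\nu\cA w+k}\le-c\|\eta\|_1^2+C\big(\|\eta\|^2+\|\cA\bw\|\,\|\eta\|+\|k\|_{-1}^2\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $|Z|\le C|\eta|$ and $\nabla Z=\Phi''(w)\nabla\eta+(\Phi''(w)-\Phi''(\bw))\nabla\bw$, where the last term is bounded by $C|\eta|$. Hence $\|Z\|_1\le C\|\eta\|_1$ and
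\[
\ip Z{\cA\eta}=\int_S\big(\nabla Z,-\nabla\eta+2K\nabla N\eta\big)_g\,\mu=-\int_S\Phi''(w)|\nabla\eta|_g^2\,\mu+O(\|\eta\|\,\|\eta\|_1).
\]
Moreover, $|\ip Z{\cA\bw}|\le C\|\cA\bw\|\|\eta\|$ and $|\ip Zk|\le C\|\eta\|_1\|k\|_{-1}$. Both claims follow from Young's inequality.
\end{proof}

\subsection{The axisymmetric deformations}
Let $t\in[0,T]\setminus(\tau,2\tau)$. Then $\partial_tX\cdot dX$ is a zonal multiple of $dm$, so $b=0$. The self-adjoint operator $N$ commutes with $\partial_\theta$, so \eqref{cancel} gives $\ip{\{Nw,w\}}m=0$. Since $\partial_\theta$ is a Killing field, \eqref{form} gives $\ip{\cA w}m=0$. Consequently,
\begin{equation}\label{sym}
\frac d{dt}\ip wm=\ip km,\qquad \frac d{dt}B_0(\eta)=\ip{\Phi_0'(w)-m}{\nu\cA w+k}.
\end{equation}
The large factor $A$ has disappeared from both identities. By \eqref{v2} and the inequality $\|\eta\|\le\tau^{-1}\|\eta\|^2+\tau$, we get $\frac d{dt}B_0\le C\tau^{-1}B_0+C\tau$. Therefore, for $t_0\in\{0,2\tau\}$,
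\begin{equation}\label{stage13}
\|\eta(t_0+\tau)\|\le C\big(\|\eta(t_0)\|+\tau\big),\qquad |\ip{w(t_0+\tau)-w(t_0)}m|\le C\tau^3 .
\end{equation}
In particular, $\|\eta(\tau)\|\le C\tau$.

\subsection{The deformation without symmetry}
\begin{lemma}\label{stage2}
For small $\tau$ we have
\begin{gather}
\sup_{\tau\le t\le2\tau}\|\eta(t)\|^2+\int_\tau^{2\tau}\|\eta\|_1^2\,dt\le C\tau^2,\label{track}\\
\ip{w(2\tau)-w(\tau)}m=J\kappa\tau+O(\tau^2).\label{gain}
\end{gather}
\end{lemma}
\begin{proof}
For $\tau\le t\le2\tau$, let
\[
Y(t)=\sup_{\tau\le s\le t}\|\eta(s)\|^2+\int_\tau^t\|\eta\|_1^2\,ds,\qquad
H(t)=B_1(\eta)-\frac12\ip{\eta-b}{N(\eta-b)} .
\]
By Lemma \ref{torque}, $\Phi_1'(\bw)=\bar\psi=N\bw$ throughout this interval. Thus
\[
\frac{dH}{dt}=\ip{\Phi_1'(w)-N(w-b)}{\partial_tw}+\ip{\partial_tb}{N(\eta-b)}-\frac12\ip{\eta-b}{(\partial_tN)(\eta-b)} .
\]
When we insert \eqref{w}, the term with the factor $A$ vanishes by \eqref{cancel}. The first term on the right becomes
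\[
\ip{\Phi_1'(w)-\Phi_1'(\bw)}{\nu\cA w+k}-\ip{N(\eta-b)}{\nu\cA w+k}=\mathrm I+\mathrm{II}.
\]
We estimate I by \eqref{v2}. Since $N:L^2\to H^2$ and $\cA:L^2\to H^{-2}$ are bounded, $|\mathrm{II}|\le C\|\eta-b\|(1+\|\eta\|)$. The norm of $\partial_tN$ on $L^2$ is at most $C/\tau$. Using \eqref{small}, we obtain
\begin{equation}\label{dH}
\frac{dH}{dt}+c\|\eta\|_1^2\le\frac C\tau\|\eta\|^2+C\tau,\qquad H(\tau)\le C\tau^2 .
\end{equation}

We next control the directions $e_i$ of Lemma \ref{coercive}. Choose admissible $\Psi_i$ with $\Psi_i'(\bw)=e_i$. By \eqref{cancel} and \eqref{v1},
\[
\Big|\frac d{dt}\int_S\Psi_i(w)\,\mu\Big|=|\ip{\Psi_i'(w)}{\nu\cA w+k}|\le C(1+\|\eta\|_1^2).
\]
Also $\int_S[\Psi_i(w)-\Psi_i(\bw)]\mu=\ip\eta{e_i}+O(\|\eta\|^2)$. It follows that
\begin{equation}\label{modes}
|\ip{\eta(t)}{e_i}|\le C(\tau+Y(t)).
\end{equation}

Suppose that $Y(t)\le\min(\delta_0^2,1)$. On $[\tau,t]$, the functional $H$ then differs from $B_1(\eta)-\frac12\ip\eta{N\eta}$ by $O(\tau^2)$. Lemma \ref{coercive}, \eqref{dH} and \eqref{modes} give
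\[
Y(t)\le C_2\tau^2+C_2Y(t)^2+\frac{C_2}\tau\int_\tau^tY(s)\,ds .
\]
If in addition $C_2Y(t)\le\frac12$, Gronwall's lemma yields $Y(t)\le2C_2e^{2C_2}\tau^2$. The function $Y$ is continuous and $Y(\tau)\le C\tau^2$. For small $\tau$ the two assumptions on $Y$ therefore hold up to time $2\tau$, and \eqref{track} follows.

The derivative of $\ip wm$ contains the factor $A$ on this interval, so we compute its increment through the Casimir $\Phi_0$. By \eqref{cancel} and \eqref{v1},
\begin{align*}
\frac d{dt}\int_S\Phi_0(w)\,\mu
&=\nu\ip m{\cA\bw}+\ip m{\nu\cA\eta+k}+\ip{\Phi_0'(w)-m}{\nu\cA w+k}\\
&=\nu\,\mathcal T\big(\varepsilon_0\varrho(t/\tau-1)\big)+O\big(\|\eta\|+\|\eta\|_1^2+\tau^2\big).
\end{align*}
By \eqref{kappa} and \eqref{track}, the integral of the right side over $[\tau,2\tau]$ is $J\kappa\tau+O(\tau^2)$. On the other hand,
\[
\int_S\Phi_0(w)\,\mu=\int_S\Phi_0(\bw)\,\mu+\ip\eta m+B_0(\eta),
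\]
and $B_0(\eta)=O(\tau^2)$ at both endpoints. This proves \eqref{gain}.
\end{proof}

Combining \eqref{stage13} with Lemma \ref{stage2}, we arrive at
\begin{equation}\label{A1}
A_1:=a(\zeta(3\tau))=A\big(1+\kappa\tau+O(\tau^2)\big),\qquad \|\zeta(3\tau)/A_1-\bw\|\le C\tau .
\end{equation}

\subsection{Relaxation on the fixed surface}
On $[3\tau,T]$ the metric is $g=g_{D_0}$. We redefine $w,\eta,k$ with $A_1$ in place of $A$. Then $\|\eta(3\tau)\|\le C\tau$, $\ip{\eta(3\tau)}m=0$ and $\|k\|_{-1}\le2\tau^2$. By \eqref{sym},
\begin{equation}\label{drift}
|\ip{\eta(t)}m|\le CR\tau^2,\qquad 3\tau\le t\le T .
\end{equation}

For $\omega\in L^2_0$ and $v=\nabla^\perp N\omega$, formula \eqref{form} gives
\[
-\ip{\cA\omega}{N\omega}=\|\omega\|^2-2\int_SK|\nabla N\omega|_g^2\,\mu=\frac12\int_S|L_vg|_g^2\,\mu .
\]
This nonnegative form is a compact perturbation of $\|\omega\|^2$, and its kernel consists of the vorticities of Killing fields. The curvature of $g_{D_0}$ is not constant, so its Killing fields are the multiples of $\partial_\theta$. The kernel is thus spanned by $\bw$. As $\ip\bw m\ne0$, we deduce that
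\begin{equation}\label{gap}
\ip{\cA\omega}{N\omega}\le-c\|\omega\|^2+C\ip\omega m^2 .
\end{equation}

By \eqref{home}, $N\eta=Nw-m$ and $\cA w=\cA\eta$. Hence $\ip{N\eta}{\{Nw,w\}}=0$, and \eqref{drift} and \eqref{gap} imply
\[
\frac d{dt}\ip\eta{N\eta}=2\ip{N\eta}{\nu\cA\eta+k}\le-c\|\eta\|^2+CR^2\tau^4 .
\]
Since $\cA\bw=0$, \eqref{sym} and \eqref{v2} give $\frac d{dt}B_0\le C\|\eta\|^2+C\tau^4$. For a large constant $M$, the functional $W=B_0(\eta)+M\ip\eta{N\eta}$ is equivalent to $\|\eta\|^2$ and satisfies $W'\le-cW+CR^2\tau^4$. Therefore
\[
\|\eta(T)\|\le Ce^{-cR}\tau+CR\tau^2 .
\]

We now fix $R$ so that the first term is at most $\tau/2$. By \eqref{drift}, $a(\zeta(T))=A_1(1+O(R\tau^2))$. Hence, for small $\tau$,
\[
\Big\|\frac{\zeta(T)}{a(\zeta(T))}-\bw\Big\|\le\frac\tau2+CR\tau^2\le\tau .
\]
Together with \eqref{A1}, this proves Proposition \ref{period}.

\section{Behaviour on the whole half-line}\label{sec6}
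\begin{proof}[Proof of Theorem \ref{main1}]
Take $y$ from Lemma \ref{profiles}(ii), and $\varepsilon_0$ so small that $\kappa>0$. Fix $\tau\le\tau_0$ with $C_1\tau\le\kappa/2$. The motion \eqref{X} is now fixed, independently of $f$.

By Proposition \ref{period}, $\zeta(0)\in\mathcal C$ implies $\zeta(T)\in\mathcal C$ and $a(\zeta(T))\ge(1+\kappa\tau/2)a(\zeta(0))$. The time translates of $f$ obey the same bound as $f$, so we may iterate. Put $\gamma=T^{-1}\log(1+\kappa\tau/2)$. Using \eqref{angmom}, we obtain
\[
C\|u(jT)\|_{L^2(\Gamma_0)}\ge a(\zeta(jT))\ge e^{\gamma jT}a(\zeta_0)\ge c\,e^{\gamma jT}\|\zeta_0\| .
\]
For $(j-1)T\le t\le jT$, Proposition \ref{wp}(ii) gives $\|u(jT)\|_{L^2}\le C(1+\|u(t)\|_{L^2})$. After enlarging $A_0$, the lower bound therefore holds for all $t\ge0$. We take for $\mathcal U$ the interior of $\mathcal C$, which contains $2A_0\bw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
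Choose $y_1$ with $Q(y_1)<0$. Choose $y_0\in C_c^\infty(-1,1)$ with $Q(y_0)>0$; any sufficiently rapidly oscillating function will do. Let $X^s$ be the motion \eqref{X} built from $y_s=(1-s)y_0+sy_1$.

Since $s$ ranges over a compact interval, $\varepsilon_0$ and all constants in Section \ref{sec5} can be chosen independently of $s$. For small $\varepsilon_0$ we have $\kappa<0$ at $s=0$ and $\kappa>0$ at $s=1$. Fix $\tau$ so small that $C_1\tau<|\kappa|$ at both endpoints.

Let $A\ge A_0$ and $\mathcal B=\{\eta\in L^2_0:\ip\eta m=0,\ \|\eta\|\le\tau\}$. For $(\eta,s)\in\mathcal B\times[0,1]$, solve \eqref{vort} on $X^s$ with $\zeta(0)=A(\bw+\eta)$. By Proposition \ref{period},
\[
\zeta(T)=A'(\bw+\eta'),\qquad \eta'\in\mathcal B,
\]
where $A'<A$ if $s=0$ and $A'>A$ if $s=1$. Let $s'$ be the point of $[0,1]$ nearest to $s+A-A'$.

By Proposition \ref{wp}(i) and (iii), the map $(\eta,s)\mapsto(\eta',s')$ is continuous and has relatively compact image. Schauder's theorem provides a fixed point. At this point, $A'<A$ would force $s=1$, and $A'>A$ would force $s=0$. Both cases are impossible, so $A'=A$ and the solution is $T$-periodic. By \eqref{angmom} it satisfies $\|u(0)\|_{L^2}\ge cA$, and $A\ge A_0$ was arbitrary.
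\end{proof}

\section{Energy growth on a three dimensional moving domain}\label{sec7}
In this section we prove Theorem \ref{main3}. Here two conserved momenta take the place of the Casimirs. Viscosity acts on them by projections which are orthogonal for different inner products, and the product of these projections is expanding.

\subsection{The domain and the solutions}
In cylindrical coordinates $(r,\theta,z)$ on $\R^2\times(\R/2\pi\mathbb Z)$, consider
\[
\cO=\big\{I-\tfrac12<r^2<I+\tfrac12+\delta\cos(l\theta-z)\big\},\qquad 1\le I\le9,\quad 0\le\delta\le\tfrac12,\quad l\in\{1,3\}.
\]
All these domains have volume $2\pi^2$. In this section every integral is divided by $2\pi^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\cO_t)$, and add the index $\partial$ for those of $L^2(\partial\cO_t)$.

The Killing field $\xi_l=\partial_\theta+l\partial_z$ is tangent to $\partial\cO$. If $\delta=0$, then both $\partial_\theta$ and $\partial_z$ are tangent, and
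\begin{equation}\label{gram}
(\xi_l,\xi_{l'})=I+ll' .
\end{equation}

Given $\delta_*\in(0,\frac12]$ and $R\ge1$, we start from $I=1$, $\delta=0$ and perform four stages. Each change is monotone and smooth, takes unit time, and is constant near its endpoints.
\begin{itemize}
\item[(a)] Increase $I$ from $1$ to $9$.
\item[(b)] With $l=3$, increase $\delta$ to $\delta_*$, wait for a time $R$, and decrease $\delta$ to $0$.
\item[(c)] Decrease $I$ from $9$ to $1$.
\item[(d)] Repeat (b) with $l=1$.
\end{itemize}
The period is $T=2R+6$. In the coordinates $(\sigma,\theta,z)$ with $\sigma=r^2$, the volume element is constant. The domain is transported by the divergence-free field
\[
V=\Big(\dot I-\big(\sigma-I+\tfrac12\big)\partial_zV^z\Big)\partial_\sigma+V^z\partial_z,\qquad
V^z=\frac{\dot\delta\,\sin(l\theta-z)}{1+\delta\cos(l\theta-z)} .
\]
It satisfies $|\nabla V|\le C(|\dot I|+|\dot\delta|)$ and vanishes at the times $jT$.

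Put $v=u-V$ and $F(\varphi)=(f-\partial_tV-V\cdot\nabla V,\varphi)-2\nu(E(V),E(\varphi))$. We call $u$ a \emph{Leray-Hopf solution} of \eqref{ns3} if $v$ is divergence-free, tangent to $\partial\cO_t$, weakly continuous in $L^2$, locally of class $L^2_tH^1_x$, and has the following two properties. Firstly,
\begin{equation}\label{weak}
\frac d{dt}(v,\varphi)=(v,\partial_t\varphi+u\cdot\nabla\varphi)-(v\cdot\nabla V,\varphi)-2\nu(E(v),E(\varphi))-\alpha(v,\varphi)_\partial+F(\varphi)
\end{equation}
for all smooth divergence-free $\varphi$ tangent to $\partial\cO_t$. Secondly,
\begin{equation}\label{ei}
\|v(t)\|^2+\int_s^t\big(4\nu\|E(v)\|^2+2\alpha\|v\|_\partial^2\big)\le\|v(s)\|^2+2\int_s^t\big(F(v)-(v\cdot\nabla V,v)\big)
\end{equation}
for $s=0$ and almost every $s>0$, and all $t>s$. These are the solutions produced by the Galerkin method after the Piola transformation, as in \cite{MT}. We only use \eqref{weak} and \eqref{ei}.

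Let $e(0)=\|v(0)\|^2$. For $t>0$, let $e(t)$ be the limit of $\|v(s)\|^2$ as $s\uparrow t$ through the times $s$ allowed in \eqref{ei}; it exists by monotonicity. Then $e\ge\|v\|^2$ everywhere, with equality almost everywhere. Moreover, \eqref{ei} holds for all $s<t$ with $e(s),e(t)$ in place of $\|v(s)\|^2,\|v(t)\|^2$.

\subsection{Proof of Theorem \ref{main3}}
Let $\varepsilon>0$ be small and $\delta_*=\varepsilon^2$. Below, $C$ is an absolute constant, while $C_*$ may depend on $\nu$, on the motion and on the bound for $f$.

A field on $\cO$ with $E(\xi)=0$ is the sum of a translation and a rotation about the $z$-axis, because it is periodic in $z$. If it is tangent to the inner wall, it lies in the span of $\partial_\theta$ and $\partial_z$. If it is also tangent to the outer wall and $\delta=\delta_*$, it is a multiple of $\xi_l$. Korn's inequality and the compactness of $H^1\subset L^2$ therefore give $c_*>0$ such that, during both waiting periods,
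\begin{equation}\label{korn}
2\nu\|E(v)\|^2\ge c_*\,d(t)\quad\text{for a.e. }t,\qquad d(t):=e(t)-\frac{(v(t),\xi_l)^2}{\|\xi_l\|^2}\ge0 .
\end{equation}
We choose $R\ge(c_*\varepsilon^2)^{-1}$ and then $\alpha_0=\varepsilon^4/T$. Let $\alpha\le\alpha_0$, and suppose that
\begin{equation}\label{cone}
A:=(v(0),\xi_3)\ge\max\big(e(0)^{1/2},A_0\big),
\end{equation}
where $A_0$ will be large. We claim that \eqref{cone} holds again at time $T$, with $(v(T),\xi_3)\ge\frac54A$.

From \eqref{ei} and Young's inequality,
\begin{equation}\label{e}
e(t)+\int_s^t\big(2\nu\|E(v)\|^2+2\alpha\|v\|_\partial^2\big)\le e(s)+\int_s^t\Big(C(|\dot I|+|\dot\delta|)e+C_*(1+e^{1/2})\Big).
\end{equation}
Since $\int_0^T(|\dot I|+|\dot\delta|)\le18$, Gronwall's lemma shows that, for large $A_0$,
\begin{equation}\label{apriori}
\sup_{[0,T]}e+\alpha\int_0^T\|v\|_\partial^2\le CA^2,\qquad \int_0^TC_*(1+e^{1/2})\le\varepsilon^2A^2 .
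\end{equation}

Let $\xi\in\{\xi_1,\xi_3\}$ be tangent to the boundary on a time interval $[s,t]$. We take $\varphi=\xi$ in \eqref{weak}. Since $\nabla\xi$ is antisymmetric, $(v,v\cdot\nabla\xi)=0$ and
\[
(v,V\cdot\nabla\xi)-(v\cdot\nabla V,\xi)=-(v,\nabla(V\cdot\xi))=0 .
\]
Only the friction and $F$ remain. By \eqref{apriori}, for large $A_0$,
\begin{equation}\label{mom}
|(v(t),\xi)-(v(s),\xi)|\le C\sqrt{\alpha T}\,A+C_*\le C\varepsilon^2A .
\end{equation}
This applies to $\xi_3$ throughout (a) and (b), and to $\xi_1$ throughout (c) and (d).

During a waiting period, \eqref{korn} and \eqref{e}--\eqref{mom} yield
\[
d(t)+c_*\int_s^td\le d(s)+C\varepsilon^2A^2 .
\]
Thus the mean of $d$ over that period is at most $CA^2/(c_*R)\le C\varepsilon^2A^2$. Using the inequality once more, we get $d\le C\varepsilon^2A^2$ at its end. While $\delta$ returns to $0$, the function $e$ increases by at most $C\varepsilon^2A^2$, and $\|\xi_l\|^2$ changes by $O(\varepsilon^2)$. In view of \eqref{mom}, at the end of (b) and of (d) we have
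\begin{equation}\label{proj}
\Big\|v-\frac{(v,\xi_l)}{\|\xi_l\|^2}\xi_l\Big\|^2\le d\le C\varepsilon^2A^2 .
\end{equation}

At the end of (b) we have $I=9$. By \eqref{gram}, \eqref{mom} and \eqref{proj},
\[
(v,\xi_1)=\frac{9+3}{9+9}A+O(\varepsilon A)=\frac23A+O(\varepsilon A).
\]
At the end of (d) we have $I=1$, and in the same way
\[
(v(T),\xi_3)=\frac{1+3}{1+1}\cdot\frac23A+O(\varepsilon A)=\frac43A+O(\varepsilon A),\qquad
e(T)=\frac29A^2+O(\varepsilon A^2).
\]
For small $\varepsilon$ this proves the claim.

By induction, $(v(jT),\xi_3)\ge(5/4)^jA$. At these times $u=v$ and $\|\xi_3\|=\sqrt{10}$, so
\[
\|u(jT)\|\ge10^{-1/2}(5/4)^j\|u(0)\| .
\]
Finally, the data satisfying \eqref{cone} with strict inequality form an open set, which contains all large positive multiples of $\xi_3$. Theorem \ref{main3} is proved.

\section{Appendix}
We collect here the standard properties of \eqref{vort} that were used above.

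\begin{proposition}\label{wp}
Let $X$ be a $T$-periodic motion and let $f$ be bounded.
\begin{itemize}
\item[(i)] For each $\zeta_0\in L^2_0$ there is a unique solution in the sense of Definition \ref{sol}. For $f=0$ and a smooth family $\{X^s\}_{s\in[0,1]}$, the value $\zeta(t)\in L^2_0$ depends continuously on $(\zeta_0,s)$ and is bounded on bounded sets.
\item[(ii)] $\|u(t')\|_{L^2}\le C(1+\|u(t)\|_{L^2})$ for $t\le t'\le t+T$, with $C$ independent of $t$ and of the solution.
\item[(iii)] If $f=0$ and $X$ is independent of time on $[T-1,T]$, then $\|\zeta(T)\|_1$ is bounded in terms of $\|\zeta(T-1)\|$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\psi=N(\zeta-\beta)$. By \eqref{cancel} and the embedding $H^1\subset L^4$,
\[
\frac d{dt}\|\zeta\|^2+c\|\zeta\|_1^2\le C\big(\|\zeta\|^2+\|h\|_{-1}^2\big),\qquad
\|\{\psi,\zeta\}\|_{-1}\le C(1+\|\zeta\|)\|\zeta\|_1 .
\]
These bounds hold for the Galerkin approximations by spherical harmonics, and the Aubin-Lions lemma gives a solution. In the class of Definition \ref{sol}, the chain rule $\frac d{dt}\int\Phi(\zeta)\mu=\ip{\partial_t\zeta}{\Phi'(\zeta)}$ for admissible $\Phi$ follows by mollification in time.

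For the difference $\omega$ of two solutions $\zeta,\tilde\zeta$, the nonlinear term contributes
\[
|\ip{\{N\omega,\tilde\zeta\}}\omega|\le C\|\tilde\zeta\|_1\|\omega\|\,\|\omega\|_1 .
\]
Different parameters $s,\tilde s$ add a source of size $O(|s-\tilde s|)$ in $L^2_tH^{-1}$. Gronwall's lemma now gives (i).

For (ii), note that $\int|v|_g^2\,\mu=\ip{\zeta-\beta}\psi$. We test \eqref{vort} with $\psi$ and use \eqref{cancel} and \eqref{form}. This gives $\frac d{dt}\int|v|_g^2\,\mu\le C\big(1+\int|v|_g^2\,\mu\big)$, and (ii) follows.

In (iii) we have $\beta=h=0$ on $[T-1,T]$ and $\|\nabla\psi\|_{L^\infty}\le C\|\zeta\|_1$. Testing with $-\Delta_g\zeta$ shows that $\mathcal D=\int|\nabla\zeta|_g^2\,\mu$ satisfies $\mathcal D'\le C(1+\mathcal D)\mathcal D$. The integral of $\mathcal D$ over $[T-1,T]$ is bounded by the first estimate above, so the uniform Gronwall lemma applies.
\end{proof}

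\end{document}
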